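# Lifting the polylogarithmic de Rham map to Deligne cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg, Kaufman, Li and Zickert attach a holomorphic 1-form $w(x)$ to each multiple polylogarithm $x$. They prove that $w$ kills products and maps a Chevalley–Eilenberg complex to the de Rham complex. We show that in positive weight $w$ kills only products. We place $w$ in a two-parameter family of chain maps, lift the family to a resolution of $\mathbb Q$, and determine its homotopy classes in terms of an explicit multiplicative regulator to rational Deligne cohomology. The regulator extends to all variations of mixed Hodge–Tate structures, where it is a quasi-isomorphism. It yields, in every weight, the Lie-period morphism conjectured by Goncharov.

## 1. Introduction

Vector spaces, tensor products and exterior powers are over $\mathbb Q$, and $M$ is a complex manifold. A *cdga* is a graded-commutative dg algebra. For a positively graded Lie coalgebra $L$, let $C(L)=(\bigwedge L,\delta)$ be its Chevalley–Eilenberg cdga, with weight $n$ part $C(L)(n)$.

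### 1.1. Known results

Let $S_d\subset\mathbb C^d$ be the set where all $x_i$ and $1-x_i\cdots x_j$ are nonzero. Let $\widehat S_d$ be its cover with coordinates $u_i=\log x_i$ and $v_{i,j}=\log(1-x_i\cdots x_j)$.

The Hopf algebra $\mathbb H=\mathbb H^{\rm symb}$ of [GKLZ] is the polynomial algebra on symbols $[x_i]_0$ and
$$[y_1,\dots,y_k]_{n_1,\dots,n_k},\qquad y_j=x_{i_j}\cdots x_{i_{j+1}-1},\quad i_1<\dots<i_{k+1}.$$
They stand for logarithms and multiple polylogarithms. Let $\mathbb L$ be its Lie coalgebra of indecomposables. Let $\mathbb H(d)$ and $\mathbb L(d)$ be the parts involving only $x_1,\dots,x_d$. Substituting holomorphic maps from open subsets of $M$ to the $\widehat S_d$ gives a sheaf of Lie coalgebras $\widehat{\mathbb L}_M$.

In weight one, put $\ell[x_i]_0=u_i$ and $\ell[x_i\cdots x_j]_1=-v_{i,j}$. For $x$ of weight $m$, apply $\ell$ to its symbol (the maximally iterated coproduct) to get $\sum f_1\otimes\dots\otimes f_m$. Then
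$$w(x)=\frac1{m!}\sum\sum_{j=1}^m(-1)^{m-j}\binom{m-1}{j-1}f_1\cdots df_j\cdots f_m. \tag{1}$$

The main theorem of [GKLZ] (Theorems 1.6 and 1.7) says that $w$ kills products and induces a chain map from $C(\mathbb L)$ to polynomial forms, and hence a chain map $C(\widehat{\mathbb L}_M)\to\Omega_M^\bullet$. The authors expect this map to induce the de Rham realization on a suitable quotient of $\widehat{\mathbb L}_M$ [GKLZ, Remark 1.8]. They also show that the rescaled forms $(m-1)w$ define a flat connection; see also [Li], [Z].

Let $\mathcal H$ be the sheaf of Hopf algebras of framed variations of mixed $\mathbb Q$-Hodge–Tate structures on $M$. Let $\mathcal L$ be its Lie coalgebra, so $\mathcal L_1=\mathcal O^*_{\mathbb Q}$. Three results about these sheaves are relevant.

* Goncharov [G] constructed a *period morphism* from the cobar complex of $\mathcal H$ to a resolution of $\mathbb Q(n)$. He conjectured a Lie analogue [G, Conjecture 2.12]: a canonical morphism from $C(\mathcal L)(n)$ to the *Lie-exponential complex*
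$$\mathbb Q_{\mathcal E}(n):\quad \mathcal O(n-1)\to\textstyle\bigwedge^2\mathcal O(n-2)\to\dots\to\bigwedge^n\mathcal O\to\bigwedge^n\mathcal O^*_{\mathbb Q}.$$
This complex lies in degrees $0,\dots,n$. Its differentials are $2\pi i\wedge-$ and, at the end, $\bigwedge^n\exp$. The weight two formula goes back to Bloch. I know of no construction in all weights.
* Goncharov and Zhu [GZ, Theorem 2.12] gave a dg model of the rational Deligne complexes, the cobar complex of a Hopf dg algebra.
* Positselski [P] proved that the algebra of closed forms on a disk is Koszul. He deduced that the bar construction of Levin's real Hodge–Tate dg algebra of a disk has cohomology only in degree zero.

### 1.2. New results

For a nonzero commutative $\mathbb Q$-algebra $R$, put
$$A^0(R)=\operatorname{Sym}(R)/(\langle1\rangle-1),\qquad A(R)=\Omega^\bullet_{A^0(R)/\mathbb Q},$$
where $\langle a\rangle$ is the generator corresponding to $a\in R$. The ring $A^0(R)$ is a polynomial ring, so $A(R)$ is a resolution of $\mathbb Q$.

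Let $\mathcal A$ be the sheaf associated with $A(\mathcal O)$. The rule $\langle a\rangle\mapsto a$ defines a surjection of sheaves of cdgas $\mathrm{ev}:\mathcal A\to\Omega_M^\bullet$. Put $\mathrm{ev}_n=(2\pi i)^n\mathrm{ev}$ and
$$\mathcal D(0)=\mathbb Q,\qquad \mathcal D(n)=\ker\big(\mathrm{ev}_n:\mathcal A\to\Omega_M^{<n}\big)\quad(n\ge1).$$
For $n\geq1$, surjectivity of $\mathrm{ev}$ shows that $\mathcal D(n)$ is quasi-isomorphic to the Deligne complex
$$\mathbb Q(n)\to\mathcal O\to\dots\to\Omega^{n-1}.$$
The map $\mathrm{ev}_n:\mathcal D(n)\to\Omega_M^\bullet$ represents its de Rham realization. The sum $\mathcal D=\bigoplus_n\mathcal D(n)$ is a sheaf of weight-graded cdgas.

For $\lambda,\mu\in\mathbb Q$, define an algebra map $w^{\lambda,\mu}:C(\widehat{\mathbb L}_M)\to\Omega_M^\bullet$ on generators of weight $m$ by
$$w^{\lambda,\mu}(x)=\lambda^{m-1}(\lambda+m\mu)\,w(x).$$
Thus $w^{1,0}=w$. We write $\mathrm{dlog}=w^{0,1}$. It is $d\log$ in weight one and zero on generators of higher weight, and we use the same notation on $C(\mathcal L)$.

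**Theorem A.**

1. The map $w:\mathbb L(d)\to\Omega^1(\widehat S_d)$ is injective for every $d$. So the kernel of $w$ on $\mathbb H_{>0}$ is exactly $\mathbb H_{>0}^2$.
2. There is a natural morphism of weight-graded cdgas $\mathrm{reg}:C(\widehat{\mathbb L}_M)\to\mathcal D$ with $\mathrm{ev}_n\circ\mathrm{reg}=\mathrm{dlog}$ in weight $n$.
3. There are natural cdga morphisms $\Psi^{\lambda,\mu}:C(\widehat{\mathbb L}_M)\to\mathcal A$ with $\mathrm{ev}_n\circ\Psi^{\lambda,\mu}=w^{\lambda,\mu}$ in weight $n$. In particular every $w^{\lambda,\mu}$ is a chain map.
4. In weight $n\ge1$, the maps $\Psi^{\lambda,\mu}$ and $\mu^n\mathrm{reg}$ to $\mathcal A$ are naturally chain homotopic. Hence $w^{\lambda,\mu}\simeq\mu^n\mathrm{dlog}$.

The chain map of [GKLZ] is the case $(\lambda,\mu)=(1,0)$. By (4) it is null-homotopic in positive weight. The de Rham realization is given instead by the members with $\mu=1$, such as $(-1)^{m-1}(m-1)w$. Section 6.3 discusses what this means for the expectation in [GKLZ].

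The regulator factors through $\mathcal L$, where it loses no cohomological information.

**Theorem B.** There is a canonical morphism of sheaves of weight-graded cdgas $\Phi:C(\mathcal L)\to\mathcal D$, natural in $M$, with $\mathrm{ev}_n\circ\Phi=\mathrm{dlog}$ in weight $n$. It is a quasi-isomorphism.

Let $\omega_n:\mathbb Q_{\mathcal E}(n)\to\Omega_M^\bullet$ be the natural map to forms, recalled in Section 5.

**Theorem C (the Lie-period morphism).** For every $n\ge1$ there is a canonical morphism of complexes of sheaves $p_n:C(\mathcal L)(n)\to\mathbb Q_{\mathcal E}(n)$ with the following properties.

1. In degree $n$ it is the identity of $\bigwedge^n\mathcal O^*_{\mathbb Q}$.
2. In degrees less than $n$ we have $\omega_n\circ p_n=0$.
3. In degree one it is $n!$ times the logarithm of the big period matrix, as in formula (7).
4. The map $(p_n,0)$ to $\operatorname{Cone}(\mathbb Q_{\mathcal E}(n)\to\Omega^{<n}_M)[-1]$ is a quasi-isomorphism.

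All results have rational coefficients. We do not construct the conjectural quotient computing integral motivic cohomology.

The main tool is Lemma 1, a universal algebraic version of the centre of mass in a Lie group [BK]. A related averaging process for unipotent groups appears in [Y]. Integration over simplices is used as in [D], and the use of Koszulity follows the introduction of [P].

## 2. Maurer–Cartan forms and barycentres

Let $H$ be a connected graded commutative Hopf algebra and $L=H_{>0}/H_{>0}^2$. If the reduced coproduct of $x$ is $\sum x'\otimes x''$, then $\delta x=\sum x'\wedge x''$. The functor $H\mapsto L$ is an equivalence onto positively graded Lie coalgebras.

For a commutative algebra $R$, let $G(R)$ be the group of algebra maps $H\to R$ under convolution. Let $\mathfrak g(R)=\operatorname{Hom}(L,R)$. The convolution exponential is a bijection $\mathfrak g(R)\to G(R)$, and all series are finite in each weight. For a scalar $c$, let $\tau_c$ be the endomorphism of $G$ that multiplies the weight $m$ component by $c^m$.

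Let $A$ be a cdga and $g\in G(A^0)$. Put $\theta(g)=dg\,g^{-1}\in\operatorname{Hom}(L,A^1)$. Then
$$d\theta(g)=\theta(g)\theta(g),\qquad \theta(gh)=\theta(g)+g\,\theta(h)\,g^{-1}. \tag{2}$$
The first identity says that $\theta(g)$ extends to a cdga morphism
$$\Theta(g):C(L)\to A.$$
By the second, $\Theta(g\gamma)=\Theta(g)$ for $\gamma\in G(\mathbb Q)$.

Extend a linear map $\ell:L_1\to A^0$ by zero to $L$. The formula for the derivative of the exponential is
$$\theta(e^\ell)=\sum_{m\ge1}\frac1{m!}\operatorname{ad}_\ell^{m-1}(d\ell). \tag{3}$$
Expanding the commutators gives (1). Thus $w=\Theta(e^\ell)$, which recovers the main theorem of [GKLZ].

Now write $A^0=A^0(R)$, and consider the $A^0$-linear map
$$E:R\otimes A^0\to A^0,\qquad a\otimes s\mapsto\langle a\rangle s.$$
We regard both $G(R)$ and $G(A^0)$ as subgroups of $G(R\otimes A^0)$.

**Lemma 1.** For each $g\in G(R)$ there is a unique $b=\beta(g)\in G(A^0)$ with
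$$E\circ\log(gb^{-1})=0. \tag{4}$$
It has the following properties.

* (a) $\beta$ is natural in $R$ and in $H$.
* (b) $\beta(g\gamma)=\beta(g)\gamma$ for $\gamma\in G(\mathbb Q)$.
* (c) $\mathrm{ev}\,\beta(g)=g$.
* (d) $\beta(g)(y)=\langle g(y)\rangle$ for primitive $y\in H$.

*Proof.* Write $g=e^X$ and $b=e^Y$. For $x\in L_m$, the Baker–Campbell–Hausdorff formula gives
$$\log(gb^{-1})(x)=X(x)\otimes1-1\otimes Y(x)+q(x),$$
where $q$ is linear in $x$ and depends only on the restrictions of $X,Y$ to $L_{<m}$. So (4) reads
$$Y(x)=\langle X(x)\rangle+E(q(x)).$$
This has exactly one solution, by induction on $m$.

Uniqueness gives (a). It also gives (b), since $(g\gamma)(b\gamma)^{-1}=gb^{-1}$. For primitive elements $q$ vanishes, which gives (d).

Finally, $\mathrm{ev}\circ E$ sends $a\otimes s$ to $a\,\mathrm{ev}(s)$, so it is a ring homomorphism. Applying $\mathrm{ev}$ to (4) therefore gives $\log(g\,\mathrm{ev}(b)^{-1})=0$, which is (c). ∎

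## 3. Construction of $\Phi$

We define sheaves and their morphisms on connected, simply connected open sets $U$, and then sheafify. Let $R$ be $\mathcal O(U)$ or a stalk of $\mathcal O$. We first recall the standard Tannakian description of periods; see [BD] and [G, §2.1]. We trivialize $\mathbb Q(1)$ by $2\pi i$.

A variation of mixed Hodge–Tate structures over $R$ is a finite-dimensional $\mathbb Q$-space $V$ with a weight filtration $W$, together with a Hodge filtration $F$ of $V\otimes R$. The odd weight quotients vanish, $N_p=\operatorname{gr}^W_{2p}V$ has type $(p,p)$, and $dF^p\subset F^{p-1}\otimes_R\Omega^1$.

The functor $V\mapsto N=\bigoplus N_p$ identifies these variations with the finite-dimensional graded representations of a pro-unipotent group $G=\operatorname{Spec}H_R$. Matrix coefficients from $N_p$ to $N_{p-m}$ have weight $m$. The sheaf $\mathcal H$ is associated with $U\mapsto H_{\mathcal O(U)}$, and its stalks are the $H_{\mathcal O_x}$.

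The decomposition $V\otimes R=\bigoplus_p F^p\cap(W_{2p}\otimes R)$ gives an isomorphism of tensor functors $h:V\otimes R\to N\otimes R$. The functorial tensor splittings $s:N\to V$ of $W$ form a $G$-torsor. Since $G$ is pro-unipotent, this torsor has a rational point. The *period point*
$$P=hs\in G(R)$$
is therefore well defined up to right multiplication by $G(\mathbb Q)$.

Under $h$, the connection becomes $d-\theta(P)$. So Griffiths transversality says that
$$\theta(P)\text{ vanishes in weights at least }2. \tag{5}$$
In weight one, the identification with $R^*\otimes\mathbb Q$ is given by $P(f)\equiv\log f/2\pi i \pmod{\mathbb Q}$.

A *period pair* $(H',P')$ over $R$ is a connected graded commutative Hopf algebra $H'$ with a point $P'\in G'(R)$ satisfying (5). A *morphism* $(H',P')\to(H'',P'')$ is a graded Hopf map $\kappa$ with $P''\circ\kappa\in P'G'(\mathbb Q)$.

**Lemma 2.** Every period pair has exactly one morphism to $(H_R,P)$.

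*Proof.* For a graded representation $N$ of $G'$, set
$$V=N,\qquad W_{2p}=\bigoplus_{q\le p}N_q,\qquad F^p=P'^{-1}\Big(\bigoplus_{q\ge p}N_q\otimes R\Big).$$
By (5) this is a variation. We obtain a tensor functor compatible with the graded fibre functors, and hence a graded Hopf map $\kappa:H'\to H_R$. On these variations $h=P'$. The splitting $s$ is a rational tensor automorphism inducing the identity on $\operatorname{gr}^W$, so it is an element of $G'(\mathbb Q)$. Thus $\kappa$ is a morphism of pairs.

Let $\kappa_1,\kappa_2$ be two morphisms, so that $P\circ\kappa_1=(P\circ\kappa_2)\gamma$ with $\gamma\in G'(\mathbb Q)$. The variation attached to $N$ through $\kappa_j$ is given by the formulas above, with $P\circ\kappa_j$ in place of $P'$. Then $\gamma$ is an isomorphism between the two variations, and it is the identity on $\operatorname{gr}^W$. So the two actions of $G$ on $N$ agree. As $N$ is arbitrary, $\kappa_1=\kappa_2$. ∎

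**Definition.** $\Phi=\Theta(\beta(P))$.

By Lemma 1(b), $\Phi$ is independent of the choice of $P$. By Lemma 1(a), it commutes with restriction and with pullback by holomorphic maps. By Lemma 1(c), $\mathrm{ev}\circ\Phi=\Theta(P)$. Hence (5) gives $\mathrm{ev}_n\circ\Phi=\mathrm{dlog}$ in weight $n$. This vanishes in degrees less than $n$, so $\Phi$ maps $C(\mathcal L)(n)$ into $\mathcal D(n)$.

This proves the first assertion of Theorem B.

## 4. $\Phi$ is a quasi-isomorphism

We work at a stalk. Write $R,H,L,A,D,\Omega$ for the stalks of the corresponding sheaves, and fix $n\ge1$. Both $C(L)(n)$ and $D(n)$ have zero $H^0$.

**Step 1: $\Phi$ is injective on $H^1$.** Let $y\in L_n$ satisfy $\delta y=0$ and $\Phi(y)=ds$, with $\mathrm{ev}(s)=0$. Since $\delta y=0$, there is a Hopf map $\chi:\mathbb Q[z]\to H$, with $z$ primitive of weight $n$, that induces $z\mapsto y$ on indecomposables.

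Put $c=P(\chi z)$. By Lemma 1(d), $\Phi(y)=d\langle c\rangle$. So $\langle c\rangle-s\in\mathbb Q$, and applying $\mathrm{ev}$ gives $c\in\mathbb Q$. Therefore $\chi$ and the map $z\mapsto0$ are both morphisms from the period pair given by $\mathbb Q[z]$ and the identity element. By Lemma 2, $y=0$.

**Step 2: $\Phi$ is surjective on $H^1$ and injective on $H^2$.** Let $\xi\in C^2(L)(n)$ be closed, and let $\alpha\in D(n)^1$ satisfy $d\alpha=\Phi(\xi)$. It suffices to find $y\in L_n$ and $s\in D(n)^0$ with
$$\delta y=\xi,\qquad \Phi(y)=\alpha+ds.$$

Form the Lie coalgebra $L'=L\oplus\mathbb Qz$, with $z$ of weight $n$ and $\delta z=\xi$. Let $H'$ and $G'$ be its Hopf algebra and group. The map $G'\to G$ is surjective on points and has central kernel $\mathbb G_a$. By (2), multiplying $b'\in G'(A^0)$ by the central element corresponding to $s\in A^0$ adds $ds$ to $\theta(b')(z)$.

Choose a lift $b'\in G'(A^0)$ of $\beta(P)$. The form $\theta(b')(z)-\alpha$ is closed, and hence exact in $A$. After changing $b'$ by a central element, we may assume that $\theta(b')(z)=\alpha$.

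Put $P'=\mathrm{ev}(b')$. It restricts to $P$ on $H$, and $\theta(P')(z)=\mathrm{ev}(\alpha)$ vanishes if $n\ge2$. So $(H',P')$ is a period pair. Let $\kappa:H'\to H$ be the morphism given by Lemma 2. By uniqueness its restriction to $H$ is the identity. Thus $y=\kappa(z)$ satisfies $\delta y=\xi$.

By Lemma 1(a) and (b), $\Phi(y)=\theta(\beta(P'))(z)$. Both $\beta(P')$ and $b'$ lift $\beta(P)$, so they differ by a central element $s\in A^0$. Both evaluate to $P'$, so $\mathrm{ev}(s)=0$. Hence $\Phi(y)=\alpha+ds$ with $s\in D(n)^0$.

**Step 3: the reduced bar constructions $BC(L)$ and $BD$ have cohomology only in degree zero.** All filtrations in this step are finite in each weight.

Filter $BC(L)$ by the total number of factors from $L$. The associated graded complex is the bar construction of the exterior algebra $\bigwedge L$ with zero differential. Its cohomology is $\operatorname{Sym}L$, in degree zero. This proves the claim for $C(L)$.

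For $D$ we use the following result [P, §1, the Theorem and the paragraph after its proof].

> Let $\Omega$ be a nonnegatively graded dg algebra over a field $k$, with cocycles $Z^\bullet$. Let $\Lambda\to Z^\bullet$ be a map from a Koszul algebra that makes $\Omega$ and $H^\bullet(\Omega)$ Koszul $\Lambda$-modules. Then $Z=k\oplus Z^1\oplus Z^2\oplus\cdots$ is a Koszul algebra.

Take $k=\mathbb Q$, and let $\Lambda$ be the exterior $\mathbb Q$-algebra on the differentials of local coordinates. The module $\Omega=\Lambda\otimes R$ is free on generators of degree zero. The module $H^\bullet(\Omega)=\mathbb C$ is a sum of trivial modules in degree zero. Both are Koszul. So $Z$ is Koszul over $\mathbb Q$. With $Z^n$ placed in degree $n$, this means that $BZ$ has cohomology only in degree zero.

The complex $J=\ker(\mathrm{ev}:A\to\Omega)$ has cohomology $\mathbb C/\mathbb Q$, in degree one. From $0\to J\to D(n)\to\Omega^{\ge n}\to0$ we obtain
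$$0\to(\mathbb C/\mathbb Q)[-1]\to H^\bullet(D(n))\xrightarrow{\ \mathrm{ev}\ }Z^n[-n]\to0.$$
The resulting map $H^\bullet(D)\to Z$ is multiplicative, and it is injective in degrees at least two. After choosing a linear splitting in weight one, we therefore have
$$H^\bullet(D)=Z\oplus T.$$
Here $Z$ is a subalgebra, and $T$ lies in degree one and annihilates everything of positive weight.

Cutting bar words at their letters from $T$ gives an isomorphism of complexes
$$B(Z\oplus T)\cong\bigoplus_{j\ge0}BZ\otimes(T[1]\otimes BZ)^{\otimes j}.$$
This has cohomology only in degree zero. The spectral sequence of the word-length filtration gives the same conclusion for $BD$.

**Step 4: induction on the weight.** Suppose that $\Phi$ is a quasi-isomorphism in weights less than $n$. Let $Q$ be its cone in weight $n$. Bar words of weight $n$ and length at least two involve only smaller weights. By the Künneth formula, the weight $n$ part of $\operatorname{Cone}(B\Phi)$ is therefore quasi-isomorphic to $Q[1]$.

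By Step 3, this cone has cohomology only in degrees $-1$ and $0$. So $H^j(Q)=0$ for $j\ne0,1$. Step 1 gives $H^0(Q)=0$, and Step 2 gives $H^1(Q)=0$. This proves Theorem B. ∎

## 5. The Lie-period morphism

Let $\mathcal K^k=\bigwedge^{k+1}\mathcal O$ for $k\ge0$, with differential $1\wedge-$. This Koszul complex is a resolution of $\mathbb Q$. Define
$$\rho(a_0\wedge\dots\wedge a_k)=k!\sum_{j=0}^k(-1)^ja_j\,da_0\cdots\widehat{da_j}\cdots da_k.$$
Dividing functions by $2\pi i$ identifies $\mathbb Q_{\mathcal E}(n)$ with the canonical truncation of $\mathcal K$ in degrees at most $n$. In degree $n$ the identification is
$$f_1\wedge\dots\wedge f_n\longmapsto1\wedge\frac{\log f_1}{2\pi i}\wedge\dots\wedge\frac{\log f_n}{2\pi i}.$$
The map $\omega_n$, normalized to extend $\mathbb Q(n)\subset\mathbb C$, is then $(2\pi i)^n\rho$.

**Lemma 3.** There is a natural quasi-isomorphism $I:\mathcal A\to\mathcal K$ with $\rho\circ I=\mathrm{ev}$ and
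$$I\big(d\langle a_1\rangle\cdots d\langle a_k\rangle\big)=\frac1{k!}\,1\wedge a_1\wedge\dots\wedge a_k. \tag{6}$$

*Proof.* For $0\le j\le k$, let $a^{(j)}\in R^{\otimes(k+1)}$ have $a$ in position $j$ and $1$ elsewhere. Identify $\bigwedge^{k+1}R$ with the alternating tensors by
$$a_0\wedge\dots\wedge a_k=\det\big(a_i^{(j)}\big).$$
By Laplace expansion, $1\wedge-$ becomes $\sum_j(-1)^j\partial_j$, where $\partial_j$ inserts $1$ in position $j$.

Let $t_0,\dots,t_k$ be barycentric coordinates on the simplex $\Delta^k$. The rule
$$\sigma_k\langle a\rangle=\sum_jt_ja^{(j)}$$
defines a cdga map from $A(R)$ to polynomial forms on $\Delta^k$ with coefficients in $R^{\otimes(k+1)}$. For $\alpha\in A^k(R)$, put
$$I(\alpha)=\int_{\Delta^k}\sigma_k\alpha,\qquad\text{where }\int_{\Delta^k}dt_1\cdots dt_k=\frac1{k!}.$$
Permuting the tensor factors has the same effect as permuting the vertices, so $I(\alpha)$ is alternating. Stokes' formula shows that $I$ is a chain map. It is a quasi-isomorphism because both complexes resolve $\mathbb Q$ and $I(1)=1$.

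For $F\in A^0(R)$ we have
$$I\big(F\,d\langle a_1\rangle\cdots d\langle a_k\rangle\big)=\det\big(a_i^{(j)}-a_i^{(0)}\big)_{1\le i,j\le k}\int_{\Delta^k}\sigma_k(F)\,dt_1\cdots dt_k.$$
The determinant equals $1\wedge a_1\wedge\dots\wedge a_k$, which proves (6).

The map $\rho$ is the restriction of $\tilde\rho(c_0\otimes\dots\otimes c_k)=c_0\,dc_1\cdots dc_k$. Let $\mathrm{mult}:R^{\otimes(k+1)}\to R$ be multiplication. The Leibniz rule gives
$$\tilde\rho\Big(c\prod_{j=1}^k\big(a_j^{(j)}-a_j^{(0)}\big)\Big)=\mathrm{mult}(c)\,da_1\cdots da_k.$$
Also $\mathrm{mult}(\sigma_kF)=\mathrm{ev}(F)$, independently of $t$. So each of the $k!$ terms of the determinant contributes $\frac1{k!}\mathrm{ev}(F)\,da_1\cdots da_k$. Hence $\rho I=\mathrm{ev}$. ∎

**Proof of Theorem C.** Define
$$p_n=n!\,I\circ\Phi.$$
Since $C(\mathcal L)(n)$ vanishes above degree $n$, this chain map lands in the truncation $\mathbb Q_{\mathcal E}(n)$.

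(1) By Lemma 1(d), $\Phi(f)=d\langle\log f/2\pi i\rangle$ for $f\in\mathcal L_1$. Now apply (6).

(2) We have $\omega_np_n=n!\,\mathrm{ev}_n\Phi=n!\,\mathrm{dlog}$. This vanishes in degrees less than $n$.

(3) Let $P^{(0)},P^{(1)}\in G(R\otimes R)$ be the two images of $P$, and put $b=\sigma_1\beta(P)$. Applying $\sigma_1$ to (4) gives
$$t_0\log(P^{(0)}b^{-1})+t_1\log(P^{(1)}b^{-1})=0.$$
The induction in Lemma 1 shows that this equation has a unique solution. Put $X=\log\big(P^{(1)}(P^{(0)})^{-1}\big)$. Then $e^{t_1X}P^{(0)}$ is a solution, so $\theta(b)=X\,dt_1$. Therefore
$$p_n(x)=n!\,\log\big(P^{(1)}(P^{(0)})^{-1}\big)(x),\qquad x\in\mathcal L_n. \tag{7}$$

(4) By Lemma 3, $(I,0)$ is a quasi-isomorphism from $\mathcal D(n)$ to $\operatorname{Cone}(\mathcal K\to\Omega^{<n})[-1]$. The inclusion of $\operatorname{Cone}(\mathbb Q_{\mathcal E}(n)\to\Omega^{<n})[-1]$ into this cone is also a quasi-isomorphism. Theorem B completes the proof. ∎

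The opposite convention for the coproduct replaces $\delta$ by $-\delta$. In that convention one multiplies $p_n$ by $(-1)^{n-k}$ in degree $k$.

## 6. Polylogarithms: proof of Theorem A(2)–(4)

### 6.1. The regulator

Let $r$ be the multivalued holomorphic point of $\operatorname{Spec}\mathbb H(d)$ over $S_d$ that sends each symbol to the corresponding function. Its principal branch on $(0,1)^d$ is given by the power series and the real logarithms. We use two known facts.

* $dr=r\,d\ell$. This is the differential equation of the variation matrix [GKLZ, §2.5].
* Continuation along a loop replaces $r$ by $\gamma r$, where $\gamma$ is constant and maps weight $m$ into $(2\pi i)^m\mathbb Q$. This is the rationality of the polylogarithm local systems [GKLZ, §5.2], which rests on work of Goncharov and Zhao.

Put $P_d=\big(\tau_{-1/(2\pi i)}r\big)^{-1}$. By the first fact, $\theta(P_d)=d\ell/2\pi i$. By the second, branches of $P_d$ differ by right multiplication by rational points.

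A holomorphic map $\alpha:U\to\widehat S_d$ therefore gives a period pair $(\mathbb H(d),\alpha^*P_d)$. Lemma 2 gives a Hopf map $\kappa_\alpha:\mathbb H(d)\to H_{\mathcal O(U)}$, independent of the branch.

A contraction $\mathbf i:(x_1,\dots,x_d)\mapsto(y_1,\dots,y_k)$ maps $(0,1)^d$ into $(0,1)^k$ and respects principal branches. So the substitution $\mathbf i^*:\mathbb H(k)\to\mathbb H(d)$ is a morphism of period pairs. Uniqueness in Lemma 2 gives $\kappa_{\mathbf i\alpha}=\kappa_\alpha\circ\mathbf i^*$.

The relations and the coproduct of the symbols $[\alpha]_{\mathbf n}$ are defined by contraction from those of $\mathbb H$ [GKLZ, §2.2]. Hence the rule $[\alpha]_{\mathbf n}\mapsto\kappa_\alpha[x_1,\dots,x_d]_{\mathbf n}$ defines a morphism of Lie coalgebras
$$\kappa:\widehat{\mathbb L}_M\to\mathcal L.$$
In weight one, $\kappa=\exp\ell$. Now set
$$\mathrm{reg}=\Phi\circ C(\kappa).$$
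Theorem A(2) follows from Section 3.

Unlike $w$, the regulator depends only on the underlying maps to $S_d$, and it kills every functional equation that holds in $\mathcal L$.

### 6.2. The family

Put $a=\ell/2\pi i$ and $P'=P\circ\kappa$, so that $\theta(P')=da$. Define
$$b_{\lambda,\mu}=e^{\lambda\langle a\rangle}\,\tau_\mu\beta(P'),\qquad\Psi^{\lambda,\mu}=\Theta(b_{\lambda,\mu}).$$
Changing $P$ multiplies $b_{\lambda,\mu}$ on the right by a rational point. So $\Psi^{\lambda,\mu}$ is a well-defined morphism of sheaves of cdgas.

By Lemma 1(c) and formulas (2) and (3),
$$\mathrm{ev}\,\theta(b_{\lambda,\mu})=\theta(e^{\lambda a})+\mu\,e^{\lambda\operatorname{ad}_a}(da)=\sum_{m\ge1}\frac{\lambda^m+m\mu\lambda^{m-1}}{m!}\operatorname{ad}_a^{m-1}(da).$$
In weight $m$ this is $(2\pi i)^{-m}w^{\lambda,\mu}$. This proves Theorem A(3).

Now replace $\lambda$ by $t\lambda$, where $t$ is a polynomial variable. We obtain a cdga morphism to $\mathbb Q[t,dt]\otimes\mathcal A$, again independent of choices. Write it as $\psi_t+dt\,\eta_t$. The chain map condition gives
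$$\partial_t\psi_t=d\eta_t+\eta_t\delta.$$
So $\int_0^1\eta_t\,dt$ is a homotopy between $\Psi^{\lambda,\mu}$ and $\Psi^{0,\mu}$. In weight $n$, the latter equals $\mu^n\mathrm{reg}$. This proves Theorem A(4). ∎

### 6.3. The expected de Rham realization

For $(\lambda,\mu)=(1,0)$ the homotopy is explicit. On a generator $x$ of weight $m$ we have $\theta(e^{t\ell})(x)=t^mw(x)+\ell(x)\,dt$. So in weight $n\ge1$ we get $w=dh+h\delta$, where
$$h(x_1\wedge\dots\wedge x_k)=\frac1n\sum_{j=1}^k(-1)^{j-1}\ell(x_j)\,w(x_1)\cdots\widehat{w(x_j)}\cdots w(x_k).$$
By (3), both $w$ and $h$ depend only on $\ell$ and the cobracket. This proves the following.

**Corollary 4.** On any graded quotient Lie coalgebra of $\widehat{\mathbb L}_M$ through which $\ell$ factors, $w$ induces the zero map on hypercohomology in every positive weight.

The de Rham realization of motivic cohomology is nonzero, for example on projective spaces. So the expectation in [GKLZ, Remark 1.8] fails for every quotient that retains the logarithms in weight one, as the lifted Bloch complexes of [Z] do. The corollary says nothing about quotients through which $\ell$ does not factor.

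The following example shows that $w$ and $w^{\lambda,1}$ can differ on hypercohomology. Section 6.2 applies to any Lie coalgebra $L$ with maps $\ell:L_1\to\mathcal O$ and $\kappa:L\to\mathcal L$ such that $\kappa=\exp\ell$ in weight one.

**Example.** On $M=(\mathbb C^*)^2$, let $L_1\subset\mathcal O$ be the local system spanned by $2\pi i$, $\log x$ and $\log y$. Let $L_2=2\pi i\wedge L_1\subset\bigwedge^2L_1$, and let $L_m=0$ for $m>2$. Take $\delta|_{L_2}$ and $\ell$ to be the inclusions, and $\kappa|_{L_2}=0$. Then $C(L)(2)$ is quasi-isomorphic to $\mathbb Q[-2]$, generated by $\log x\wedge\log y$. The map $w$ sends this class to zero. Every $w^{\lambda,1}$ sends it to the nonzero class of $d\log x\wedge d\log y$.

## 7. The kernel of $w$: proof of Theorem A(1)

**Step 1: reduction to polynomial forms.** Write $\zeta_1,\dots,\zeta_N$ for the coordinates $u_i,v_{i,j}$. Suppose that a polynomial form $\sum F_j(\zeta)\,d\zeta_j$ vanishes on $\widehat S_d$.

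Translation by $(2\pi i\mathbb Z)^N$ preserves $\widehat S_d$. This lattice is Zariski dense, so $\sum F_j(\zeta+c)\,d\zeta_j$ vanishes on $\widehat S_d$ for all $c\in\mathbb C^N$. If the $F_j$ are not all zero, the part of highest degree in $c$ gives a nontrivial linear relation with constant coefficients among the $d\zeta_j$. This is impossible, because the $d\zeta_j$ are the logarithmic differentials of pairwise nonproportional irreducible polynomials.

So we may treat the $u_i$ and $v_{i,j}$ as free variables. Injectivity in weight one is then clear. Fix a weight $n\ge2$. We identify weight one symbols with their images under $\ell$.

**Step 2: a part of the symbol.** Put
$$[\mathbf y|\mathbf t]=\sum_{\mathbf n}[y_1,\dots,y_k]_{\mathbf n}\,t_1^{n_1-1}\cdots t_k^{n_k-1}.$$
By [GKLZ, §2.5], the symbol is computed from right to left by iterating the rule
$$\begin{aligned}
[\mathbf y|\mathbf t]\mapsto{}&[\mathbf y|\mathbf t]\otimes\sum_jt_j[y_j]_0+[y_2,\dots,y_k|t_2,\dots,t_k]\otimes[y_1]_1\\
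&+\sum_{j=2}^k[\dots,y_{j-1}y_j,\dots|\dots,\widehat{t_j},\dots]\otimes[y_j]_1\\
&-\sum_{j=1}^{k-1}[\dots,y_jy_{j+1},\dots|\dots,\widehat{t_j},\dots]\otimes\big([y_j]_1+[y_j]_0\big).
\end{aligned}\tag{8}$$

Call $i_1<\dots<i_{k+1}$ the *vertices* of the generator. Regard the letter $[x_a\cdots x_{b-1}]_1$ as an *edge* joining $a$ and $b$. The first term of (8) keeps the vertices and produces no edge. Every other term deletes one vertex, never the last. Any edge it produces joins the deleted vertex to a surviving vertex.

Put $z_j=[y_j]_1$, the edge joining $i_j$ and $i_{j+1}$. Consider a sequence of steps that produces all of $z_1,\dots,z_k$. Since $i_{k+1}$ is never deleted, $z_k$ must be produced when $i_k$ is deleted. By descending induction, $z_j$ must be produced when $i_j$ is deleted, and $i_{j+1}$ must still be present at that time.

So the vertices are deleted in the order $i_1,\dots,i_k$, each by the second term of (8). The part of the symbol of $[\mathbf y|\mathbf t]$ that contains all the $z_j$ is therefore
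$$\sum_{m_1,\dots,m_k\ge0}z_k\otimes\Lambda_k^{\otimes m_k}\otimes\dots\otimes z_1\otimes\Lambda_1^{\otimes m_1},\qquad\Lambda_j=\sum_{s\ge j}t_s[y_s]_0.$$

**Step 3: a coefficient of $w$.** Regard forms as having coefficients in $\mathbb Q[u_1,u_2,\dots]$. In the words above, $z_k$ is always the first letter. By (1), the coefficient of $z_1\cdots z_{k-1}\,dz_k$ in $w[\mathbf y]_{\mathbf n}$ is
$$\frac{(-1)^{n-1}}{n!}\,c_{\mathbf n}\prod_{j=1}^k[y_j]_0^{\,n_j-1}. \tag{9}$$
Here $c_{\mathbf n}$ is the coefficient of $\prod_j t_j^{n_j-1}$ in $\prod_j(1-t_j-\dots-t_k)^{-1}$, which is a positive integer.

Suppose that a nonzero combination of weight $n$ generators is killed by $w$. Among the generators that occur, choose one of maximal depth $k$, and define $y_j,z_j$ from it. Extract the coefficient of $z_1\cdots z_{k-1}\,dz_k$.

A generator can contribute only if its vertices include $i_1,\dots,i_{k+1}$. By maximality of $k$, it then has exactly these vertices, so it is some $[\mathbf y]_{\mathbf n}$. The linear forms $[y_1]_0,\dots,[y_k]_0$ involve disjoint sets of variables. Hence the polynomials (9) for distinct $\mathbf n$ are linearly independent. So the chosen generator has coefficient zero, a contradiction. ∎
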